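\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Cg}{C^\infty_{\mathfrak{g}}}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Non-commutative smooth functions and matrix coefficients]{Non-commutative smooth functions and matrix coefficients of triangular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aristov's theorem on the completion $\Cg$ of the universal enveloping algebra of a triangular real Lie algebra~$\g$: it is a projective limit of Banach algebras of polynomial growth and is universal for homomorphisms from $\g$ to such algebras. The proof rests on one identity, which expresses each coefficient function of an element as a matrix coefficient of a triangular representation twisted by a variable character. We also correct the statement. The ordered basis of $[\g,\g]$ used to define $\Cg$ cannot be arbitrary, since the multiplication may be discontinuous. The theorem is proved for every basis for which it is true, in particular for all Malcev bases, and for all bases without exception when the monomials are symmetrized.
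\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s1}

The aim of this paper is to simplify the construction of the algebra of smooth functions in non-commuting variables attached to a triangular real Lie algebra~$\g$. Take a basis $e_1,\dots,e_m$ of $\g$ in which $e_{k+1},\dots,e_m$ span $\n:=[\g,\g]$. Ordered monomials identify the universal enveloping algebra $U(\g)$ with a dense subspace of
$$
\Cg=C^\infty(\R^k)\ptn\R[[e_{k+1},\dots,e_m]].
$$
The main results of Aristov's paper \cite[Theorems 4.3 and 4.4]{1} say that the multiplication extends to this space, that it becomes a projective limit of Banach algebras of polynomial growth, and that every homomorphism from $\g$ to such a limit extends to it. A holomorphic predecessor of $\Cg$, for positively graded nilpotent Lie algebras, is due to Dosi~\cite{2}. The theory is continued in \cite{3} and \cite{4}, which treat quantum planes and free algebras, among others. The method introduced in~\cite{3} relies on the closedness of certain modules of smooth functions. For triangular Lie algebras we know of no proof other than the original one.

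An element $a$ of $U(\g)$ is described by a family of polynomials $f_\beta$ in $k$ variables, its coefficients at the monomials in $e_{k+1},\dots,e_m$. Two estimates are required.

A.~The norm of the image of $a$ in any Banach algebra of polynomial growth is controlled by $C^n$-norms of finitely many~$f_\beta$.

B.~Conversely, each $C^n$-norm of each $f_\beta$ is controlled by the norm of the image of $a$ in some Banach algebra of polynomial growth.

Estimate~A is classical Fourier analysis, and we obtain it essentially as in~\cite{1}. The difficulty lies in~B. From \cite{1} we borrow the idea of twisting a triangular representation $\pi$ by a variable character $\lambda\in\R^k$, which turns $a$ into a matrix-valued function $\widetilde\pi(a)$. In \cite[\S\S\,4.5, 4.6]{1} a special basis and special representations are built by a case analysis of the centre, using a Cartan subalgebra and Jordan decompositions. Their tensor products are then computed. The resulting matrices mix $f_\beta$ with shifts and derivatives of other coefficients, and these are removed by seminorm estimates and induction over a well-ordering of the multi-indices.

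We replace all of this by the identity
\begin{equation}
\label{eq1.1}
f_\beta(\lambda)=\ell_\beta\bigl(\widetilde\pi_\beta(a)(\lambda)\bigr),
\end{equation}
where $\pi_\beta$ is a triangular representation and $\ell_\beta$ is a fixed linear functional on matrices. Estimate~B is then evident. Twisting merely translates the argument of $f_\beta$, so it is enough to have \eqref{eq1.1} at $\lambda=0$. There it says that a coordinate functional of the Poincar\'e--Birkhoff--Witt (PBW) basis is a matrix coefficient of a triangular representation. This is Proposition~\ref{p4.8}, which is proved by adding the basis vectors one at a time.

The device used in that step, a derivation-invariant ideal of finite codimension, is not new. It comes from Zassenhaus's extension argument in the proof of Ado's theorem; see \cite{5} and \cite[Chapter~I, \S\,7]{6}. Matrix coefficients on enveloping algebras were studied by Hochschild~\cite{7}, and a triangular form of Ado's theorem can be found in~\cite{8}. Our contribution is the reduction of Estimate~B to a statement of this classical kind. Neither Ado's theorem nor any result of \cite{1} is used below.

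One clause of \cite[Theorem~4.3]{1} has to be changed. The theorem is asserted there for every basis of~$\n$, and in this form it is false (Example~\ref{e5.1}). We first prove it for Malcev bases, a class that contains the bases constructed in \cite[Proposition~4.9]{1}. Thus the algebra $\Cg$ and its universal property are unaffected. We then deduce the theorem for every basis for which the multiplication is continuous at all, and give a symmetrized version valid for every basis.

The standard analytic material is collected, with proofs, in \S\,\ref{s2} and \S\,\ref{s3}. The main results are stated in \S\,\ref{ss4.1} and proved in the rest of \S\,\ref{s4}, except for the passage to general bases, which occupies \S\,\ref{s5}.

\section{Algebras of polynomial growth}
\label{s2}

Associative algebras and their homomorphisms are unital. Spectra and the exponentials $e^{isb}$ are taken in the complexification.

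\begin{definition}[{\cite{1}}]
\label{d2.1}
Let $B$ be a real Banach algebra or, more generally, an Arens--Michael algebra (a complete algebra topologized by submultiplicative seminorms). An element $b$ has \emph{polynomial growth} if, for each continuous submultiplicative seminorm, $\|e^{isb}\|$ is bounded on $\R$ by a polynomial in~$|s|$. The algebra has \emph{polynomial growth} if each of its elements does.
\end{definition}

This property clearly passes to closed subalgebras and finite products of Banach algebras.

Let $\T_d$ be the algebra of real upper triangular $d\times d$ matrices with the operator norm. For a scalar or matrix function $F$ of class $C^n$ on the cube $Q_n:=[-n,n]^k$ put
$$
\|F\|_n:=\sum_{|\alpha|\le n}\frac1{\alpha!}\max_{Q_n}\|\partial^\alpha F\|.
$$
This norm is submultiplicative by the Leibniz rule.

\begin{proposition}[{cf. \cite[Theorem~2.12]{1}}]
\label{p2.2}
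The Banach algebra $C^n(Q_n,\T_d)$ has polynomial growth.
\end{proposition}

\begin{proof}
Write an element as $F=G+N$, where $G$ is diagonal and $N$ has zero diagonal. The entries of $G$ are real, so differentiation gives $\|e^{isG}\|_n=O((1+|s|)^n)$. Iterate Duhamel's formula
$$
e^{isF}=e^{isG}+i\int_0^s e^{i(s-t)G}Ne^{itF}\,dt.
$$
A product of upper triangular matrices containing $d$ factors $N$ is zero. Hence $e^{isF}$ is a sum of $d$ terms. The $r$th of them, $0\le r<d$, is an $r$-fold integral over a set of volume at most $|s|^r$ of a product of $r$ factors $iN$ and $r+1$ factors $e^{itG}$ with $|t|\le|s|$. Each term is polynomially bounded in~$s$.
\end{proof}

The next fact goes back to Kaplansky \cite[Theorem~4.8]{9}. The general theory of real Banach algebras used in its proof is in \cite[Chapters I, II]{10}.

\begin{proposition}
\label{p2.3}
In a Banach algebra $B$ of polynomial growth, every sum of commutators is topologically nilpotent, that is, has spectral radius~$0$.
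\end{proposition}

\begin{proof}
If $\zeta$ is in the spectrum of $b\in B$, then $|e^{is\zeta}|\le\|e^{isb}\|$ for all $s\in\R$, which forces $\zeta\in\R$. So $1+b^2$ is always invertible.

Let $V$ be a simple $B$-module and $0\ne v\in V$. By Schur's lemma and the Gelfand--Mazur theorem, $\operatorname{End}_BV$ is $\R$, $\mathbb{C}$ or $\mathbb{H}$. In the last two cases it contains $J$ with $J^2=-1$, and we choose $b$ with $bv=Jv$. In the first case, if some $w$ is linearly independent of $v$, the density theorem provides $b$ with $bv=w$ and $bw=-v$. Either way $(1+b^2)v=0$, which is impossible. Thus all simple modules are one-dimensional. Consequently commutators lie in the Jacobson radical, an ideal whose elements are topologically nilpotent.
\end{proof}

\section{An estimate for the ordered calculus}
\label{s3}

For $f=\sum c_\alpha\lambda^\alpha\in\R[\lambda_1,\dots,\lambda_k]$ and a tuple $\mathbf b=(b_1,\dots,b_k)$ in an associative algebra, put $f(\mathbf b):=\sum c_\alpha b_1^{\alpha_1}\cdots b_k^{\alpha_k}$.

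We use the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{11}: an entire function on $\mathbb{C}^k$ bounded by $C(1+|z|)^Ne^{r|\operatorname{Im}z|}$ has the form $z\mapsto u(e^{-i\langle\,\cdot\,,z\rangle})$ for a unique distribution $u$ with compact support, and this support lies in the ball $|\lambda|\le r$. Both parts of the following proposition are known; cf. \cite[Theorem~3.1]{1} and \cite[\S\,1.5]{12}.

\begin{proposition}
\label{p3.1}
Let $B$ be a real Banach algebra.

{\rm(A)}~If $b_1,\dots,b_k\in B$ have polynomial growth, then there are $C$ and $n$ such that $\|f(\mathbf b)\|\le C\|f\|_n$ for all polynomials~$f$.

{\rm(B)}~If $b\in B$ has polynomial growth and spectral radius $0$, then some power of $b$ is zero.
\end{proposition}

\begin{proof}
(A)~Put $E(z):=e^{-iz_1b_1}\cdots e^{-iz_kb_k}$. Separating the real and imaginary parts of each $z_j$, we get
\begin{equation}
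\label{eq3.1}
\|E(z)\|\le C_0(1+|z|)^Ne^{r|\operatorname{Im}z|}
\end{equation}
for some $C_0,r>0$ and $N\in\Z_+$. Let $\eta$ be a functional of norm at most $1$ on the complexification of $B$, and let $u_\eta$ be the distribution corresponding to $\eta\circ E$. Comparison of Taylor coefficients at $z=0$ shows that $u_\eta(f)=\eta(f(\mathbf b))$ for every polynomial~$f$. Fix $\chi\in C_c^\infty(\R^k)$ equal to $1$ near the ball $|\lambda|\le r$. By Fourier inversion,
$$
\eta(f(\mathbf b))=u_\eta(\chi f)=(2\pi)^{-k}\int_{\R^k}\widehat{\chi f}(s)\,\eta(E(-s))\,ds.
$$
Take $n>N+k$ with $\operatorname{supp}\chi\subset Q_n$. Integration by parts gives $|\widehat{\chi f}(s)|\le C_1\|f\|_n(1+|s|)^{-n}$. So the right-hand side is at most $C\|f\|_n$ in absolute value, with $C$ independent of $f$ and~$\eta$.

(B)~Apply the above with $k=1$. Now \eqref{eq3.1} holds for every $r>0$, with the same $N$ and with $C_0$ depending on~$r$. Therefore $u_\eta$ is supported at the origin and $\eta\circ E$ is a polynomial. Its degree is at most $N$, by \eqref{eq3.1} for real~$z$. Hence $\eta(b^{N+1})=0$ for all~$\eta$.
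\end{proof}

\section{The algebra $\Cg$ and its multiplicative calculus}
\label{s4}

\subsection{Statement of the results}
\label{ss4.1}
From now on $\g\ne0$ is a finite-dimensional real Lie algebra that is \emph{triangular}: it is soluble, and every $\operatorname{ad}x$ has only real eigenvalues. The ideal $\n:=[\g,\g]$ is then nilpotent. Choose an ordered basis $e_{k+1},\dots,e_m$ of $\n$ and any vectors $e_1,\dots,e_k$ completing it to a basis of~$\g$. By the PBW theorem, each $a\in U(\g)$ is uniquely a finite sum
\begin{equation}
\label{eq4.1}
a=\sum_{\beta\in\Z_+^{m-k}}f_\beta(\mathbf e)\,e^\beta,\qquad \mathbf e:=(e_1,\dots,e_k),\quad e^\beta:=e_{k+1}^{\beta_{k+1}}\cdots e_m^{\beta_m},
\end{equation}
with $f_\beta\in\R[\lambda_1,\dots,\lambda_k]$. The map $a\mapsto(f_\beta)$ embeds $U(\g)$ in the Fr\'echet space
$$
\Cg:=C^\infty(\R^k)\ptn\R[[e_{k+1},\dots,e_m]]=\prod_\beta C^\infty(\R^k).
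$$
Polynomials are dense in $C^\infty(\R^k)$, so $\Cg$ is the completion of $U(\g)$ in the seminorms
$$
q_n(a):=\max_{|\beta|\le n}\|f_\beta\|_n,\qquad n\in\mathbb{N}.
$$

Put $\g_j:=\operatorname{span}(e_j,\dots,e_m)$ and $\g_{m+1}:=0$. We call $e_{k+1},\dots,e_m$ a \emph{Malcev basis} of $\n$ if
\begin{equation}
\label{eq4.2}
[\g_j,\g_j]\subset\g_{j+1}
\end{equation}
for $k<j\le m$. Such a basis is obtained, for instance, by refining the lower central series of~$\n$. For $j\le k$ the inclusion \eqref{eq4.2} is automatic, since then $\n\subset\g_{j+1}$.

\begin{theorem}
\label{t4.1}
For every Malcev basis of $\n$ and every choice of $e_1,\dots,e_k$, the product of $U(\g)$ has a continuous extension to~$\Cg$. The resulting algebra is a projective limit of real Banach algebras of polynomial growth, and it is a Fr\'echet--Arens--Michael algebra of polynomial growth.
\end{theorem}

\begin{theorem}
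\label{t4.2}
In the same setting, let $B$ be a projective limit of real Banach algebras of polynomial growth. Every Lie algebra homomorphism $\gamma\colon\g\to B$ extends uniquely to a continuous homomorphism $\Cg\to B$. All choices of the basis give the same algebra, up to a topological isomorphism that is the identity on~$U(\g)$.
\end{theorem}

The remaining bases are covered by the following result. Here $I$ is the ideal of $U(\n)$ generated by~$\n$.

\begin{theorem}
\label{t4.3}
Let the ordered basis of $\n$ and the vectors $e_1,\dots,e_k$ be arbitrary.

{\rm(A)}~The product of $U(\g)$ extends continuously to $\Cg$ if and only if each coordinate functional of the basis $(e^\beta)$ of $U(\n)$ vanishes on some power of~$I$. In this case the topology on $U(\g)$ is the same as for a Malcev basis, and so all conclusions of Theorems~\ref{t4.1} and~\ref{t4.2} hold.

{\rm(B)}~If each $e^\beta$ in \eqref{eq4.1} is replaced by its symmetrization, then these conclusions hold with no condition on the basis.
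\end{theorem}

\subsection{First steps in the proof of Theorem~\ref{t4.1}}
\label{ss4.2}
We begin with Estimate~A.

\begin{proposition}
\label{p4.4}
Every homomorphism $\varphi$ from $U(\g)$ to a Banach algebra of polynomial growth is continuous for the seminorms~$(q_n)$.
\end{proposition}

\begin{proof}
For $j>k$ the element $\varphi(e_j)$ is a sum of commutators, so it is nilpotent by Propositions~\ref{p2.3} and~\ref{p3.1}(B). Hence $\varphi(e^\beta)=0$ for all but finitely many~$\beta$. Apply Proposition~\ref{p3.1}(A) to the remaining terms of
$$
\varphi(a)=\sum_\beta f_\beta(\varphi(e_1),\dots,\varphi(e_k))\,\varphi(e^\beta).
$$
This gives $\|\varphi(a)\|\le Cq_n(a)$ for suitable $C$ and~$n$.
\end{proof}

Next we prepare for Estimate~B. For $\lambda\in\R^k$ the substitution
$$
e_j\mapsto e_j+\lambda_j\quad(j\le k),\qquad e_j\mapsto e_j\quad(j>k)
$$
adds scalars to the generators and fixes $[\g,\g]$. So it preserves the commutation relations and defines an automorphism $\tau_\lambda$ of $U(\g)$. As in \cite[(4.5)]{1}, a homomorphism $\pi\colon U(\g)\to\T_d$ gives rise to a homomorphism $\widetilde\pi$ into the algebra of $\T_d$-valued polynomials on~$\R^k$:
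$$
\widetilde\pi(a)(\lambda):=\pi(\tau_\lambda a).
$$

Let $c_\beta(a):=f_\beta(0)$ be the coordinate of $a$ at the PBW monomial~$e^\beta$. Expanding $(e_1+\lambda_1)^{\alpha_1}\cdots(e_k+\lambda_k)^{\alpha_k}$ does not disturb the order of the factors. Therefore $\tau_\lambda$ replaces each $f_\beta$ in \eqref{eq4.1} by $f_\beta(\,\cdot+\lambda)$, and
\begin{equation}
\label{eq4.3}
f_\beta(\lambda)=c_\beta(\tau_\lambda a).
\end{equation}
Thus \eqref{eq1.1} will follow once $c_\beta$ is shown to factor through a homomorphism into some~$\T_d$.

\subsection{Two examples}
\label{ss4.3}
These illustrate the construction in \S\,\ref{ss4.4} and are not needed for the proof. We write $E_{rs}$ for the matrix units.

\begin{example}
\label{e4.5}
Let $\g$ be two-dimensional, with $[e_1,e_2]=e_2$. For $\beta\in\Z_+$ the quotient of $U(\g)$ by the right ideal $e_1U(\g)+e_2^{\beta+1}U(\g)$ has the basis $1,e_2,\dots,e_2^\beta$. Right multiplication gives $\pi(e_1)=\operatorname{diag}(0,-1,\dots,-\beta)$ and $\pi(e_2)=\sum_r E_{r,r+1}$. The first row of $\widetilde\pi(a)$ is $(f_0,\dots,f_\beta)$. Up to a shift of $\lambda$, this is \cite[Example~4.7]{1}.
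\end{example}

\begin{example}
\label{e4.6}
Let $\g$ be the Heisenberg algebra, with $[e_1,e_2]=e_3$, and let $\beta=1$. Our construction gives $\pi(e_1)=-E_{23}$, $\pi(e_2)=E_{12}$ and $\pi(e_3)=E_{13}$. The upper right entry of $\widetilde\pi(a)$ is exactly~$f_1$. For the representation in \cite[Example~4.8]{1} that entry is $f_1+\partial_1\partial_2f_0$, and the second term has to be estimated separately.
\end{example}

\subsection{The auxiliary result: PBW coordinates are matrix coefficients}
\label{ss4.4}
Assume that the basis of $\n$ is a Malcev basis, so that \eqref{eq4.2} holds for $1\le j\le m$.

\begin{definition}
\label{d4.7}
A linear functional on $U(\g_j)$ is \emph{triangular} if it vanishes on the kernel of a homomorphism $\pi\colon U(\g_j)\to\T_d$ that sends $\g_j\cap\n$ to matrices with zero diagonal. Equivalently, it equals $\ell\circ\pi$ for such a $\pi$ and a linear functional $\ell$ on~$\T_d$.
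\end{definition}

\begin{proposition}
\label{p4.8}
For every $j$, all coordinate functionals of the PBW basis of $U(\g_j)$ are triangular.
\end{proposition}

\begin{proof}
We use descending induction on $j$, starting from $U(\g_{m+1})=\R=\T_1$. Put $x:=e_j$, $H:=U(\g_{j+1})$ and $A:=U(\g_j)=\bigoplus_{t\ge0}x^tH$. A coordinate functional on $A$ has the form
$$
c'\Bigl(\sum_t x^th_t\Bigr)=c(h_p),
$$
where $p\in\Z_+$ and $c$ is a coordinate functional on~$H$. By induction, $c$ vanishes on the kernel of some $\pi\colon H\to\T_d$ as in Definition~\ref{d4.7}.

\emph{Ideals of $H$.} Let $M_s$ be the kernel of the $s$th diagonal entry of~$\pi$. It is an ideal of codimension one containing $\g_{j+1}\cap\n$. Put
$$
K_0:=H,\qquad K_s:=M_1\cdots M_s\quad(1\le s\le d).
$$
The first $s$ columns of any matrix in $\pi(K_s)$ vanish, so $c(K_d)=0$. Since $H$ is Noetherian, $K_{s-1}/K_s$ is a finitely generated right module over $H/M_s=\R$. Thus it is finite-dimensional, $H$ acts on it by scalars, and $\g_{j+1}\cap\n$ acts by zero.

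\emph{The derivation.} By \eqref{eq4.2}, $D(h):=hx-xh$ is a derivation of $H$ that sends $\g_{j+1}$ into $\g_{j+1}\cap\n$. Hence $D(H)\subset M_s$ for every $s$, and so $D(K_s)\subset K_s$. The eigenvalues of $D$ on $\g_{j+1}$ are real because $\g$ is triangular. If $j>k$, they are zero because $\n$ is nilpotent. By the Leibniz rule, a product of generalized eigenvectors of $D$ is again one, and the eigenvalues add. Such products span~$H$. So the eigenvalues of $D$ on $K_{s-1}/K_s$ are also real, and they are zero if $j>k$.

\emph{Right ideals of $A$.} The formula
\begin{equation}
\label{eq4.4}
(x^th)x=x^{t+1}h+x^tD(h),\qquad h\in H,
\end{equation}
shows that the subspaces
$$
R_{r,s}:=\sum_{t<r}x^tK_d+x^rK_s+\sum_{t>r}x^tH\qquad(0\le r\le p,\quad 0\le s\le d)
$$
are right ideals of~$A$. As $R_{r,d}=R_{r+1,0}$, they form a finite descending chain from $R_{0,0}=A$ to $R:=R_{p,d}$, and $c'(R)=0$. The successive quotients are $R_{r,s-1}/R_{r,s}\cong K_{s-1}/K_s$. On each of them $H$ acts by scalars and, by \eqref{eq4.4}, $x$ acts as~$D$.

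Put $D$ in triangular form on each quotient. This refines the chain to a complete flag of submodules of the finite-dimensional right module $A/R$. The one-dimensional quotients of the flag are annihilated by $\g_{j+1}\cap\n$, and also by $x$ if $j>k$. So they are annihilated by $\g_j\cap\n$. Writing the elements of $A/R$ as rows in a basis adapted to the flag, we obtain a homomorphism $\pi'\colon A\to\T_{d'}$ as in Definition~\ref{d4.7}. If $\pi'(a)=0$, then $(1+R)a=0$, that is, $a\in R$, and therefore $c'(a)=0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t4.1}}
\label{ss4.5}
By Proposition~\ref{p4.8} with $j=1$, we can write $c_\beta=\ell_\beta\circ\pi_\beta$ with a homomorphism $\pi_\beta\colon U(\g)\to\T_{d_\beta}$. Then \eqref{eq4.3} is the identity~\eqref{eq1.1}. Consider the homomorphisms
$$
\rho_n\colon U(\g)\to B_n:=\prod_{|\beta|\le n}C^n(Q_n,\T_{d_\beta}),\qquad a\mapsto(\widetilde\pi_\beta(a))_{|\beta|\le n},
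$$
and the increasing sequence of submultiplicative seminorms
$$
p_n(a):=\|\rho_n(a)\|=\max_{|\beta|\le n}\|\widetilde\pi_\beta(a)\|_n.
$$
The algebra $B_n$ has polynomial growth by Proposition~\ref{p2.2}, so $p_n$ is continuous by Proposition~\ref{p4.4}. Conversely, \eqref{eq1.1} gives
$$
q_n(a)\le\Bigl(\max_{|\beta|\le n}\|\ell_\beta\|\Bigr)\,p_n(a).
$$

Thus $(p_n)$ and $(q_n)$ define the same topology, and $\Cg$ is the completion of $U(\g)$ in the submultiplicative seminorms~$p_n$. It is therefore a Fr\'echet--Arens--Michael algebra, namely the projective limit of the closures of $\rho_n(U(\g))$ in~$B_n$. These closures are Banach algebras of polynomial growth. Every continuous seminorm on $\Cg$ is dominated by a multiple of some $p_n$, so $\Cg$ has polynomial growth as well.\qed

\subsection{Proof of the universal property}
\label{ss4.6}

\begin{proof}[Proof of Theorem~\ref{t4.2}]
Extend $\gamma$ to a homomorphism $U(\g)\to B$. Its composition with each projection to a Banach algebra of the projective system is continuous by Proposition~\ref{p4.4}, so it is itself continuous. Since $B$ is complete, it extends uniquely to a continuous linear map on~$\Cg$. The extension is multiplicative because $U(\g)$ is dense and both products are continuous.

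By Proposition~\ref{p4.4} and \S\,\ref{ss4.5}, the topology of $U(\g)$ is the weakest one in which all homomorphisms to Banach algebras of polynomial growth are continuous. This description involves no basis, which proves the last assertion.
\end{proof}

\section{Discussion of general bases}
\label{s5}

\subsection{A basis for which the multiplication is discontinuous}
\label{ss5.1}
The condition in Theorem~\ref{t4.3}(A) is not automatic.

\begin{example}
\label{e5.1}
Let $\g$ be the Lie algebra of real upper triangular $3\times3$ matrices. It is triangular, $k=3$, and $\n$ is spanned by $x=E_{12}$, $y=E_{23}$ and $z=E_{13}$. Here $[x,y]=z$, and $z$ commutes with $x$ and~$y$. Take the ordered basis
$$
e_4:=x,\qquad e_5:=y,\qquad e_6:=x+z
$$
of $\n$, and let $c$ be the PBW coordinate at the monomial~$e_6$. It is continuous on~$\Cg$. In $U(\g)$ we have $z=e_6-e_4$ and $y^rx=xy^r-ry^{r-1}z$, whence
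$$
y^rz=e_5^re_6-e_4e_5^r+ry^{r-1}z\qquad(r\ge1).
$$
The first two terms are ordered monomials different from~$e_6$. So $c(y^rz)=r\,c(y^{r-1}z)$, and $c(z)=1$ gives $c(y^rz)=r!$. On the other hand, $y^r=e_5^r\to0$ in~$\Cg$. Thus right multiplication by $z$ is discontinuous.
\end{example}

The change-of-basis argument in \cite[\S\,4.3]{1} requires each coefficient in one PBW basis to depend on only finitely many coefficients in the other. In the example, $c$ is non-zero on all the monomials $y^rz$ of the Malcev basis $x,y,z$. The condition in Theorem~\ref{t4.3}(A) is what supplies the missing finiteness.

\subsection{Proof of Theorem~\ref{t4.3}}
\label{ss5.2}
Call a linear basis $(u_\beta)$ of $U(\n)$, indexed by $\Z_+^{m-k}$, \emph{adic} if $u_\beta\in I^{|\beta|}$ for all $\beta$ and each of its coordinate functionals vanishes on a power of~$I$. The first requirement holds for both ordered and symmetrized monomials. The ordered monomials of a Malcev basis satisfy the second too, by Proposition~\ref{p4.8} with $j=k+1$, since the homomorphisms $U(\n)\to\T_d$ occurring there annihilate~$I^d$.

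Given two adic bases, each coordinate functional of either one vanishes on all but finitely many members of the other. So in the expansions
$$
a=\sum_\beta f_\beta(\mathbf e)u_\beta=\sum_\beta f'_\beta(\mathbf e)u'_\beta
$$
each $f'_\beta$ is a fixed finite linear combination of the $f_\alpha$, and conversely. Hence every adic basis defines the same topology on $U(\g)$ as a Malcev basis, and the conclusions of Theorems~\ref{t4.1} and~\ref{t4.2} hold for it. It remains to show that the monomials are adic in the two situations of the theorem.

(A)~Suppose that the multiplication extends continuously. (On a Fr\'echet space, separate and joint continuity are equivalent.) For a coordinate functional $c$ of $(e^\beta)$ there are then $C$ and $n$ such that
$$
|c(uvw)|\le Cq_n(u)q_n(v)q_n(w)\qquad(u,v,w\in U(\n)).
$$
So $c$ vanishes on the ideal $L$ of $U(\n)$ generated by the $e^\beta$ with $|\beta|>n$. The algebra $U(\n)/L$ has finite dimension $d$, and $e_{k+1},\dots,e_m$ are nilpotent in it. By Lie's theorem, its complexified regular representation can be put in triangular form. The nilpotent elements $e_{k+1},\dots,e_m$ then have zero diagonal. Hence $I^d\subset L\subset\ker c$.

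(B)~The symmetrizations $u_\beta$ of the monomials $e^\beta$ form a basis of $U(\n)$ by the PBW theorem. Let $\n=\n_1\supset\n_2\supset\cdots$ be the lower central series, and take $\nu\ge1$ with $\n_{\nu+1}=0$. Fix $N\ge1$. We claim that a product $y_1\cdots y_p$ with $y_t\in\n_{w_t}$ and $\sum w_t\ge N$ is a combination of those $u_\beta$ for which $|\beta|\ge N/\nu$.

If the product is non-zero, then all $w_t\le\nu$, so $p\ge N/\nu$. Its symmetrization is a combination of the $u_\beta$ with $|\beta|=p$. The product differs from its symmetrization by a combination of products of $p-1$ factors, in which two of the $y_t$ are replaced by their bracket. These satisfy the same hypothesis because $[\n_v,\n_w]\subset\n_{v+w}$. The claim follows by induction on~$p$. Since such products span $I^N$, the coordinate functional at $u_\beta$ vanishes on $I^N$ whenever $N>\nu|\beta|$.\qed

\end{document}
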